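\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fva}{\mathrm{va}_f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\title{Induced forests and fractional vertex-arboricity\\ of triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every triangle-free planar graph on $n$ vertices has an induced forest on more than $15n/26$ vertices, and that every planar graph of girth at least five has one on more than $15n/22$ vertices. These results improve the best known bounds toward the conjectures of Akiyama and Watanabe and of Kowalik, Lu\v{z}ar, and \v{S}krekovski. The previous ratios were $4/7$ for bipartite graphs, $5/9$ for triangle-free graphs, and $2/3$ for girth five. We also disprove the fractional versions of both conjectures, proposed by Bonamy, Kardo\v{s}, Kelly, and Postle. In the triangle-free case we find the exact answer: the supremum of the fractional vertex-arboricity is two, even for bipartite planar graphs.
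\end{abstract}

\section{Introduction}

A \textit{feedback set} of a graph $G$ is a set of vertices whose deletion leaves a forest. We write $\tau(G)$ for the minimum size of a feedback set, so a largest induced forest of $G$ has $a(G)=|V(G)|-\tau(G)$ vertices. The \textit{fractional vertex-arboricity} $\fva(G)$ is the infimum of the numbers $k$ for which each vertex can be assigned a subset of $(0,k)$ of measure one so that the vertices receiving any given point induce a forest. If the vertices have nonnegative weights $w$, then integrating over $(0,k)$ gives
\begin{equation}\label{eq:weights}
  \fva(G)\ \ge\ \frac{w(V(G))}{\max\{w(F): G[F]\text{ is a forest}\}}.
\end{equation}
In particular, $\fva(G)\ge |V(G)|/a(G)$. Bonamy, Kardo\v{s}, Kelly, and Postle~\cite{BKKP} proposed finding large induced forests in planar graphs by bounding $\fva$. We show that for triangle-free planar graphs no uniform bound on $\fva$ can beat the trivial ratio $1/2$, and we improve the known bounds on $a(G)$ by a different method.

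\subsection{Planar graphs}

Work on induced forests in an $n$-vertex planar graph $G$ has been guided by three conjectures.
\begin{enumerate}[(1)]
\item Albertson and Berman~\cite{AB}: $a(G)\ge n/2$.
\item Akiyama and Watanabe~\cite{AW}: $a(G)\ge 5n/8$ if $G$ is bipartite.
\item Kowalik, Lu\v{z}ar, and \v{S}krekovski~\cite{KLS}: $a(G)\ge 7n/10$ if $G$ has girth at least five.
\end{enumerate}
The first was recently disproved by Jung~\cite{Jung} and by Makarov~\cite{Mak}; see also~\cite{CGJ}. For girth $g\ge6$, the sharp bound $\tau(G)\le (n-2)/(g-2)$ follows from the recent proof by Chen, Li, and Wang~\cite{CLW} of a conjecture of Dross, Montassier, and Pinlou.

Girths four and five remain open. Wang, Xie, and Yu~\cite{WXY} proved $a(G)\ge(4n+3)/7$ for bipartite planar graphs. For triangle-free planar graphs, Le~\cite{Le} proved $a(G)\ge 5n/9$, improving on~\cite{Sal,KLS,DMP}, and proposed the problem of reaching $4n/7$. Our first result goes past $4/7$ without assuming that the graph is bipartite.

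\begin{theorem}\label{thm:four}
Every triangle-free planar graph $G$ on $n\ge1$ vertices satisfies $a(G)\ge (15n+10)/26$.
\end{theorem}

For girth five, the best known ratio was $2/3$, due to Kelly and Liu~\cite{KL} and to Shi and Xu~\cite{SX}. The theorem of~\cite{CLW} gives the same ratio.

\begin{theorem}\label{thm:five}
Every planar graph $G$ of girth at least five on $n\ge2$ vertices satisfies $a(G)\ge(15n+8)/22$.
\end{theorem}

Equality holds in these theorems for the cube and the dodecahedron, respectively, but neither theorem settles the corresponding conjecture.

The fractional strengthenings of (1)--(3) conjectured in~\cite{BKKP} say that a planar graph $G$ satisfies $\fva(G)\le2$, that $\fva(G)\le 8/5$ if $G$ is triangle-free, and that $\fva(G)\le10/7$ if $G$ has girth at least five. That paper proves the bound $2-1/324$ for girth five and asks for a bound of the form $2-\varepsilon$ for triangle-free planar graphs. Naserasr, Pham, Pujol, and Zhou~\cite{NPPZ} refuted the first of these three conjectures. We refute the other two and show that no such $\varepsilon$ exists.

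\begin{theorem}\label{thm:frac}
\leavevmode
\begin{enumerate}[(i)]
\item The supremum of $\fva(G)$ over triangle-free planar graphs is $2$, and the same holds over bipartite planar graphs.
\item The supremum of $\fva(G)$ over planar graphs of girth at least five is at least $13/9$, which exceeds $10/7$.
\end{enumerate}
\end{theorem}

\subsection{Methods}

For Theorems~\ref{thm:four} and~\ref{thm:five} we work with graphs in which deleting any edge lowers $\tau$. After a vertex is deleted from such a graph, the remaining value of $\tau$ is carried by disjoint subgraphs of the same kind. The matroid union theorem shows that many edges must lie outside these subgraphs (Proposition~\ref{prop:count}), and these edges pay for the induction step. This global count takes the place of a long list of reducible configurations. Discharging is needed only once, with a single rule (Lemma~\ref{lem:discharge}).

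Several ingredients have precedents. The simplest consequence of the count, Corollary~\ref{cor:rank}, can also be deduced from the theorems of Xuong~\cite{Xuong} and Nebesk\'y~\cite{Neb} on maximum genus, and it is an analogue of the Erd\H{o}s--Gallai inequality for graphs critical for vertex cover~\cite{EG}. Attaching a small gadget to a subgraph and applying a linear inequality inductively is in the spirit of the potential method of Kostochka and Yancey~\cite{KY}.

Theorem~\ref{thm:frac} uses many copies of a graph glued along two vertices. An induced forest connects these two vertices in at most one copy, so the other copies behave as if the two vertices were adjacent. Similar gluings are classical in acyclic coloring~\cite{KM}.

\section{Constructions}

This section is independent of the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
(i) Triangle-free planar graphs are $3$-degenerate, so their vertices can be partitioned greedily into two induced forests. Thus the supremum is at most two.

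Let $T$ be the rooted tree with levels $0,\dots,h$ in which every node above level $h$ has $h$ children. Form $G_h$ by replacing each node with a pair of nonadjacent vertices and each edge with the four edges between the corresponding pairs. This graph is bipartite. It is planar, even after the root pair is joined by an edge, by induction on the number of levels. Indeed, draw the $K_{2,2h}$ formed by the root pair and its children so that the two vertices of each child are consecutive. Each of these $h+1$ pairs can then be joined by an edge, and the edge of each child can be replaced with the graph of its subtree.

Give each vertex on level $i$ weight $h^{-i}$, so the total weight is $2(h+1)$. Let $F$ induce a forest. Let $\alpha_i$ be the proportion of the pairs on level $i$ that are contained in $F$, and let $\beta_i$ be the proportion that are disjoint from $F$. If a pair is contained in $F$, then $F$ contains at most one vertex of its children, as otherwise $F$ contains a $4$-cycle. Hence $\beta_{i+1}\ge(1-1/h)\alpha_i\ge\alpha_i-1/h$, and
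\[
 w(F)=\sum_{i=0}^h(1+\alpha_i-\beta_i)\le (h+1)+\alpha_h+\sum_{i=0}^{h-1}(\alpha_i-\beta_{i+1})\le h+3 .
\]
By~\eqref{eq:weights}, $\fva(G_h)\ge 2(h+1)/(h+3)$, which tends to two.

(ii) Let $\Gamma$ consist of two $6$-cycles $u_0\dots u_5$ and $v_0\dots v_5$, the edges $u_1v_1$, $u_2v_3$, $u_4v_4$, $u_5v_0$, and one further vertex adjacent to $v_2$ and $v_5$. Then $\Gamma$ has girth five, and $u_0$ and $u_3$ are at distance three. Drawing the two cycles concentrically shows that $\Gamma+u_0u_3$ is planar. This last graph has $13$ vertices, $19$ edges, and maximum degree three. Any ten of its vertices therefore span at least ten edges, so $a(\Gamma+u_0u_3)\le 9$.

Take $h$ copies of $\Gamma$, identify all copies of $u_0$, and identify all copies of $u_3$. The resulting graph is planar and has girth five. Give $u_0$ and $u_3$ weight $h$ and all other vertices weight one, for a total of $13h$. An induced forest contains a path from $u_0$ to $u_3$ in at most one copy, so it has at most nine vertices in every other copy. Its weight is thus at most $9(h-1)+13$. By~\eqref{eq:weights}, the fractional vertex-arboricity is at least $13h/(9h+4)$, which tends to $13/9$.
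\end{proof}

\section{Reducibility}

Our goals here are Lemmas~\ref{lem:four} and~\ref{lem:five}, which bound $\tau$ in terms of the degree sequence. The tools common to both are developed in Sections~\ref{sec:prelim} and~\ref{sec:smaller}. Graphs are simple unless we say otherwise.

\subsection{Preliminaries}\label{sec:prelim}

A graph $G$ is \textit{critical} if it is connected, has an edge, and satisfies $\tau(G-e)<\tau(G)$ for every edge $e$. Every graph $G$ contains vertex-disjoint critical subgraphs whose values of $\tau$ sum to $\tau(G)$: take the nontrivial components of an edge-minimal spanning subgraph with the same value of $\tau$.

\begin{lemma}\label{lem:basic}
If $G$ is critical, then every vertex lies in a minimum feedback set, and $G$ is $2$-connected.
\end{lemma}
\begin{proof}
If $e$ is incident with $v$, then adding $v$ to a minimum feedback set of $G-e$ gives one of $G$. In particular $\tau(G-v)=\tau(G)-1$. Suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only $v$ and each has an edge. By criticality,
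\[
\tau(G_1)+\tau(G_2-v)\le\tau(G)-1=\tau(G_1-v)+\tau(G_2-v).
\]
So $\tau(G_1)=\tau(G_1-v)$, and likewise for $G_2$. Then $\tau(G)\le\tau(G_1)+\tau(G_2)=\tau(G)-1$, a contradiction.
\end{proof}

\begin{definition}
A \textit{decomposition} of $G$ is a family $\cP$ of vertex-disjoint nonempty subgraphs, called \textit{parts}, that cover $V(G)$. Parts need not be induced.
\begin{itemize}
\item A \textit{link} is an edge belonging to no part. Each link has two \textit{ends}, possibly in the same part. Ends of different links are distinct even if they are at the same vertex. We write $\delta(H)$ for the number of ends in the part $H$.
\item A positive integer $k$ is a \textit{capacity} for $H$ if we can set aside at most one end in $H$ so that, for any $k-1$ or fewer of the other ends in $H$, some minimum feedback set of $H$ contains their vertices.
\item Given a capacity $k(H)$ for each part and a subfamily $\cI\subseteq\cP$, we let $k(\cI)=\sum_{H\in\cI}k(H)$, and we let $e(\cI)$ be the number of links with both ends in parts of $\cI$.
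\end{itemize}
\end{definition}

The number one is a capacity for every part. By Lemma~\ref{lem:basic}, two is a capacity for every critical part. In the next lemma, links may be loops or parallel edges.

\begin{lemma}\label{lem:absorb}
If $e(\cI)<k(\cI)$ for every nonempty $\cI\subseteq\cP$, then $\tau(G)=\sum_{H\in\cP}\tau(H)$.
\end{lemma}
\begin{proof}
Let $Q$ be the multigraph whose vertices are the parts and whose edges are the links, and let $r_Q$ be the rank function of its cycle matroid. Let $E_H$ be the set of links having an end in $H$ that is not set aside. Then $r_H(B)=\min\{k(H)-1,|B\cap E_H|\}$ is also a matroid rank function. By the matroid union theorem~\cite{EF}, the links can be partitioned into one independent set from each of these matroids, provided that
\[
|B|\le r_Q(B)+\sum_{H\in\cP}r_H(B)
\]
for every set $B$ of links.

Suppose $B$ is a minimal set violating this inequality, and let $\cI$ be the family of parts it meets. By minimality, $B$ is connected in $Q$, and removing one link from $B$ lowers none of the ranks. In particular $B$ has no bridge, so every $H\in\cI$ contains two ends of links of $B$, and hence $B\cap E_H\neq\varnothing$. Since removing a link of $B\cap E_H$ does not lower $r_H$, we have $r_H(B)=k(H)-1$. The right side therefore equals $k(\cI)-1\ge e(\cI)\ge|B|$, a contradiction.

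So the partition exists. In each part $H$, choose a minimum feedback set meeting all the links assigned to $H$. After deleting these sets, what remains of each part is a forest, and the remaining links form a forest in $Q$. Thus $\tau(G)\le\sum\tau(H)$. The reverse inequality is clear.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\cP$ be a decomposition, with capacities and with at least one link, of a critical graph $G$. Then $\sigma=e(\cP)-k(\cP)$ is nonnegative, and $e(\cI)-k(\cI)<\sigma$ for every nonempty $\cI\subsetneq\cP$.
\end{proposition}
\begin{proof}
Given a nonempty $\cI\subsetneq\cP$, merge its parts and the links among them into one part of capacity one. Since $G$ is connected, the new decomposition still has a link. The first assertion for the new decomposition reads
\begin{equation}\label{eq:merge}
e(\cP)-e(\cI)\ge k(\cP)-k(\cI)+1,
\end{equation}
which is the second assertion for $\cP$. So it suffices to prove the first assertion, which we do by induction on the number of links.

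By criticality $\tau(G)>\sum_{H\in\cP}\tau(H)$, so Lemma~\ref{lem:absorb} gives a nonempty $\cI$ with $e(\cI)\ge k(\cI)$. If $\cI=\cP$, we are done. Otherwise merging $\cI$ reduces the number of links, so~\eqref{eq:merge} holds by induction, and $\sigma>0$.
\end{proof}

Two vertices of a graph are \textit{incompatible} if no minimum feedback set contains both. If $G$ is critical and $Z$ is a single vertex or an incompatible pair, then $\tau(G-Z)=\tau(G)-1$ by Lemma~\ref{lem:basic}. This allows the following definition.

\begin{definition}
For such $G$ and $Z$, a \textit{$Z$-decomposition} consists of vertex-disjoint critical subgraphs of $G-Z$, called \textit{pieces}, whose values of $\tau$ sum to $\tau(G)-1$, together with a one-vertex part, called a \textit{singleton}, for every remaining vertex of $G$.
\begin{itemize}
\item A piece is \textit{flexible} if three is a capacity for it, and \textit{rigid} otherwise. We give singletons capacity one, rigid pieces capacity two, and flexible pieces capacity three, and we define $\sigma$ as in Proposition~\ref{prop:count}.
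\item For a piece $H$, we let $q(H)$ be the number of vertices that have degree two in $H$ and are incident with a link.
\item The decomposition is \textit{admissible} if $Z$ is a vertex of degree at least four or an incompatible pair of vertices of degree at least three.
\end{itemize}
\end{definition}

We record two facts about a piece $H$. The first is~\eqref{eq:merge} for $\cI=\cP\setminus\{H\}$, and the second restates the definition.
\begin{enumerate}[(P1)]
\item At least $k(H)+1$ links meet $H$. Thus $\delta(H)\ge3$, and $\delta(H)\ge4$ if $H$ is flexible.
\item If $H$ is rigid, then for every end in $H$ there are two other ends in $H$ whose vertices are incompatible in $H$.
\end{enumerate}

\begin{corollary}\label{cor:rank}
Every critical graph $G$ satisfies $2\tau(G)\le|E(G)|-|V(G)|+2$.
\end{corollary}
\begin{proof}
Take a $\{v\}$-decomposition for any vertex $v$, with $t$ pieces and $s$ singletons. By Proposition~\ref{prop:count} there are at least $2t+s$ links. By induction on the number of edges,
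\[
|E(G)|-|V(G)|\ \ge\sum_{\text{pieces }H}\bigl(|E(H)|-|V(H)|+2\bigr)\ \ge\ 2(\tau(G)-1).\qedhere
\]
\end{proof}

\subsection{Smaller critical graphs}\label{sec:smaller}

A feedback set $F$ of a part $H$ \textit{joins} two ends if their vertices lie in the same component of $H-F$. Three ends in a piece $H$ form a \textit{triad} if every minimum feedback set of $H$ joins two of them. The vertices of a triad are distinct, since a repeated vertex could be put in the feedback set. Label them $x,y,z$ in any order, and let $H^+$ be obtained from $H$ by adding a new vertex adjacent to $x$ and $y$ and connected to $z$ by a new path with two edges.

\begin{lemma}\label{lem:triad}
Let $H$ be a piece of an admissible $Z$-decomposition of a critical planar graph $G$. Suppose that either
\begin{enumerate}[(i)]
\item $\delta(H)=3$, or
\item $\delta(H)=4$, $H$ is rigid, $\sigma=0$, no link has both ends in $H$, and $G-V(H)$ is connected.
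\end{enumerate}
Then $H$ has a triad, and $H^+$ is a critical planar graph with $\tau(H^+)=\tau(H)+1$ and with fewer edges than $G$.
\end{lemma}
\begin{proof}
In case (i), no link has both ends in $H$ by (P1), and $G-V(H)$ is connected because $G$ has no bridge. In both cases, every minimum feedback set of $H$ joins some two ends, as otherwise $\tau(G)\le\tau(H)+\tau(G-V(H))$, contrary to criticality. This gives the triad in case (i).

Suppose that there is no triad in case (ii). Since $\sigma=0$, every nonempty $\cI\subsetneq\cP$ satisfies $e(\cI)\le k(\cI)-1$. Call a nonempty $\cI\subseteq\cP\setminus\{H\}$ \textit{tight} if equality holds. The union of two intersecting tight families is tight, because $e$ is supermodular and $k$ is additive.

Fix an end $\alpha$ in $H$. Some minimum feedback set $F$ of $H$ joins no two of the other three ends. Thus $F$ joins exactly one pair of ends, and this pair contains $\alpha$. Let $G'$ be obtained from $G-V(H)$ by adding a new link between the far ends of the two corresponding links. Every feedback set of $G'$ together with $F$ is a feedback set of $G$. Hence $\tau(G')$ exceeds the sum of the values of $\tau$ over $\cP\setminus\{H\}$. The capacities of these parts remain valid in $G'$, so by Lemma~\ref{lem:absorb} some tight family contains both ends of the new link.

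Do this for all four ends, and take unions of intersecting tight families. We obtain either one tight family receiving all four links from $H$, or two disjoint tight families receiving two links each. Let $\cI$ consist of $H$ and these families. In the first case $e(\cI)\ge k(\cI)+1$, which is impossible. In the second case $e(\cI)\ge k(\cI)$, so $\cI=\cP$ and there is no link between the two families. This contradicts the connectivity of $G-V(H)$. Hence there is a triad.

No minimum feedback set of $H$ is a feedback set of $H^+$, so $\tau(H^+)=\tau(H)+1$. If $e\in E(H)$, then a minimum feedback set of $H-e$ together with the new vertex of degree three shows that $\tau(H^+-e)\le\tau(H)$. If $e$ is a new edge, then all cycles of $H^+-e$ not contained in $H$ pass through a common vertex of $H$, so $\tau(H^+-e)\le\tau(H)$ by Lemma~\ref{lem:basic}. Thus $H^+$ is critical. Contracting $G-V(H)$ shows that $H^+$ is a subdivision of a minor of $G$, so it is planar.

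Finally, $|E(H^+)|=|E(H)|+4$. In case (i), admissibility implies that the degrees of the vertices outside $H$ sum to at least six, so $G-V(H)$ has at least two edges. In case (ii), $G-V(H)$ has an edge, since if it were a single vertex we would have $\sigma=1$. In both cases $|E(G)|\ge|E(H)|+5$.
\end{proof}

An edge cut is \textit{cyclic} if both of its sides contain a cycle.

\begin{lemma}\label{lem:twocut}
Let $G$ be a critical planar graph with a cyclic edge cut of size two, with sides $A$ and $B$. Let $A'$ be obtained from $A$ by adding a new path with three edges between the two ends of the cut in $A$, and define $B'$ likewise. Then $A'$ and $B'$ are critical planar graphs with fewer edges than $G$, and $\tau(A')+\tau(B')=\tau(G)+1$.
\end{lemma}
\begin{proof}
Since $G$ is $2$-connected, each side is connected and its two ends are at distinct vertices. Planarity and the edge count follow. Deleting an edge of the cut shows that $\tau(A)+\tau(B)=\tau(G)-1$. Consequently every minimum feedback set of $A$ joins the two ends in $A$, and likewise for $B$. Thus $\tau(A')=\tau(A)+1$ and $\tau(B')=\tau(B)+1$.

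By symmetry it remains to show that $\tau(A'-e)\le\tau(A)$ for every edge $e$ of $A'$. This is clear for the new edges. For $e\in E(A)$, let $F$ be a feedback set of $G-e$ of size $\tau(A)+\tau(B)$. If $|F\cap V(A)|<\tau(A)$, add a vertex of the new path to $F\cap V(A)$. Otherwise $F\cap V(B)$ is a minimum feedback set of $B$, so it joins the two ends in $B$. Then $F\cap V(A)$ is itself a feedback set of $A'-e$ of size $\tau(A)$.
\end{proof}

\subsection{Triangle-free graphs}

In this subsection, let $w(2)=3$ and $w(d)=3d-1$ for $d\ge3$. For a critical graph $G$, define
\[
p(G)=\sum_{v\in V(G)}w(d(v))+14-26\tau(G).
\]
A vertex is \textit{low} if it has degree at most three. A vertex is \textit{good} if it has degree at least five, or if it has degree four and at least two low neighbors.

\begin{lemma}\label{lem:four}
Let $G$ be a critical triangle-free planar graph. Then
\begin{enumerate}[(a)]
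\item $p(G)\ge0$,
\item $p(G)\ge1$ if $G$ has a good vertex, and
\item $p(G)\ge2$ if $G$ has two incompatible vertices of degree at least three.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the three statements together by induction on $|E(G)|$.

Consider any admissible $Z$-decomposition. The total weight of the vertices of a piece $H$ is larger in $G$ than in $H$ by $3\delta(H)+2q(H)$. Summing over the pieces $H$ and the singletons $z$, we get
\[
p(G)+12=\sum_H\bigl(p(H)-14+3\delta(H)+2q(H)\bigr)+\sum_z w(d(z)).
\]
Since $\sum_H\delta(H)+\sum_z d(z)=2\sigma+2k(\cP)$, this can be written as
\begin{equation}\label{eq:four}
p(G)+12=2\sigma+\sum_{P\in\cP}c(P),
\end{equation}
where
\[
c(P)=\begin{cases}
3&\text{for a singleton of degree two,}\\
2d+1&\text{for a singleton of degree $d\ge3$,}\\
p(P)+2q(P)+2(\delta(P)-4)&\text{for a flexible piece,}\\
p(P)+2q(P)+2(\delta(P)-4)-2&\text{for a rigid piece.}
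\end{cases}
\]

Every piece $H$ has $p(H)\ge0$ by induction. If $H$ is rigid, then by (P2) two of its ends are at incompatible vertices. Either one of these vertices has degree two in $H$, or (c) applies to $H$. Hence $p(H)+2q(H)\ge2$. If Lemma~\ref{lem:triad} applies to $H$, label the triad so that $x$ and $y$ are nonadjacent. Then $H^+$ is triangle-free, so by induction
\[
0\le p(H^+)\le p(H)+(9+2q(H))+w(3)+w(2)-26,
\]
that is,
\begin{equation}\label{eq:triadfour}
p(H)+2q(H)\ge6.
\end{equation}
We claim that every piece $H$ satisfies the following.
\begin{enumerate}[(i)]
\item $c(H)\ge0$. Moreover, $c(H)\ge2$ if $\delta(H)$ is odd, and $c(H)\ge4$ if $\delta(H)\ge6$.
\item $c(H)\ge2$ if some vertex $u$ of $H$ is low in $G$ and incident with a link.
\end{enumerate}
Statement (i) follows from (P1) and the bounds above, using~\eqref{eq:triadfour} when $\delta(H)=3$. In (ii) we may assume $\delta(H)\ge4$. The vertex $u$ has degree two in $H$ and carries exactly one end. Thus $q(H)\ge1$, which suffices if $H$ is flexible. If $H$ is rigid, then (P2) gives two ends at incompatible vertices other than $u$. So $q(H)\ge2$ or $p(H)\ge2$, and (ii) follows.

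To prove (c), let $Z$ be the incompatible pair. Its two vertices contribute at least $14$ to~\eqref{eq:four}, so $p(G)\ge2$.

We turn to (a) and (b). If $G$ has a vertex $v$ of degree at least five, let $Z=\{v\}$. If $d(v)\ge6$, then $v$ contributes at least $13$ to~\eqref{eq:four}. If $d(v)=5$, then $v$ contributes $11$, and some other part has an odd number of ends and contributes at least two. In both cases $p(G)\ge1$.

If $G$ has a cyclic edge cut of size two, then the graphs $A'$ and $B'$ of Lemma~\ref{lem:twocut} are triangle-free, and
\[
p(A')+p(B')=p(G)+4w(2)+14-26=p(G).
\]
A good vertex of $G$ remains good in $A'$ or $B'$, so (a) and (b) follow by induction.

If $G$ is subcubic, with $n_i$ vertices of degree $i$, then (b) is vacuous. Corollary~\ref{cor:rank} gives $2\tau(G)\le n_3/2+2$, so $p(G)\ge\frac32(n_3+2n_2-8)$. This is nonnegative because $|E(G)|\le2|V(G)|-4$.

We may therefore assume that $G$ has maximum degree exactly four and has no cyclic edge cut of size two.

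\medskip\noindent\textbf{Claim.} \textit{Suppose $p(G)\le0$, and let $v$ be a vertex of degree four with $r\ge1$ low neighbors. Then $r=1$. Moreover, either $p(G)=0$, or $G-v$ is critical and $p(G)=p(G-v)-1$.}
\medskip

Take a $\{v\}$-decomposition. By~\eqref{eq:four},
\begin{equation}\label{eq:small}
2\sigma+\sum_{P\ne\{v\}}c(P)=p(G)+3\le3.
\end{equation}
Thus any other singleton has degree two. If there is one, then it is unique, $p(G)=0$, and by (ii) no piece contains a low neighbor of $v$. The claim holds in this case.

So assume that $v$ is the only singleton. The number of pieces with odd $\delta$ is then even, so (i) and~\eqref{eq:small} imply that every piece has $\delta=4$. With $t$ pieces there are $2t+2$ links, so $\sigma$ equals one minus the number of flexible pieces. By (ii), some piece contributes at least two to~\eqref{eq:small}. Hence $\sigma=0$, and exactly one piece is flexible.

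Suppose there is also a rigid piece $H$. If a link had both ends in $H$, then the two links leaving $H$ would form a cyclic edge cut. If $G-V(H)$ were disconnected, then it would have two components, each receiving two links from $H$. The component avoiding $v$ contains a piece, so this again gives a cyclic edge cut of size two. Thus Lemma~\ref{lem:triad}(ii) applies, and~\eqref{eq:triadfour} gives $c(H)\ge4$, contradicting~\eqref{eq:small}.

The flexible piece is therefore the only piece, and it equals $G-v$. Now~\eqref{eq:small} reads $p(G-v)+2r=p(G)+3\le3$. This proves the claim.

\medskip
Statement (b) follows by applying the claim to a good vertex. For (a), we may assume that $G$ has no good vertex. Lemma~\ref{lem:discharge}, proved independently below, gives a vertex $v$ of degree four with a low neighbor such that $G-v$ has a good vertex. If $p(G)<0$, then by the claim $G-v$ is critical and $p(G-v)=p(G)+1\le0$. This contradicts (b) for $G-v$.
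\end{proof}

\subsection{Graphs of girth at least five}

For the induction we need a slightly larger class. A \textit{$5$-graph} is a planar graph in which every edge is either \textit{short}, of length $1$, or \textit{long}, of length $3/2$, and every cycle has length at least five. In particular, a $5$-graph is triangle-free. Let $b(G)$ be the number of long edges of $G$.

In this subsection, let $w(2)=2$ and $w(d)=3d-3$ for $d\ge3$. For a critical $5$-graph $G$ with $n$ vertices and $m$ edges, define
\[
p(G)=\sum_{v\in V(G)}w(d(v))+b(G)+12-22\tau(G),\qquad \eta(G)=2m+b(G)-5(m-n+2).
\]
By Euler's formula, $\eta(G)$ is the sum, over the faces of any plane drawing, of the length of the face minus five. Thus $\eta(G)$ is a nonnegative integer.

\begin{lemma}\label{lem:five}
Let $G$ be a critical $5$-graph. Then
\begin{enumerate}[(a)]
\item $p(G)\ge\min\{1,\eta(G)\}$, and
\item $p(G)\ge2$ if $G$ has two incompatible vertices of degree at least three.
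\end{enumerate}
\end{lemma}
\begin{proof}
We again use induction on $|E(G)|$. Consider an admissible $Z$-decomposition with $t$ pieces, $s$ singletons, and $b'$ long links. Let $\rho=e(\cP)-2t-s$. By Proposition~\ref{prop:count}, $\rho$ is at least the number of flexible pieces. Counting ends gives
\begin{equation}\label{eq:rho}
2\rho=\sum_H(\delta(H)-4)+\sum_z(d(z)-2),
\end{equation}
where $H$ ranges over the pieces and $z$ over the singletons. The second sum is at least two by admissibility. So if $\rho=0$, then at least two pieces have $\delta=3$.

The total weight of the vertices of a piece $H$ is larger in $G$ than in $H$ by $3\delta(H)+q(H)$. Together with~\eqref{eq:rho}, this gives
\begin{equation}\label{eq:five}
p(G)+10=6\rho+b'+\sum_H\bigl(p(H)+q(H)\bigr)+\sum_z\min\{d(z),3\}.
\end{equation}
All terms on the right are nonnegative by induction.

Suppose $\delta(H)=3$, and form $H^+$ as in Lemma~\ref{lem:triad}, with $x$ and $y$ nonadjacent. Make the new edges at $x$ and $y$ long, and make exactly one edge of the new path to $z$ long. Then $H^+$ is a $5$-graph with $\eta(H^+)=\eta(H)+1$ and $p(H^+)=p(H)+q(H)-2$. By induction,
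\begin{equation}\label{eq:triadfive}
p(H)+q(H)\ge3\qquad\text{whenever }\delta(H)=3.
\end{equation}

To prove (b), let $Z$ be the incompatible pair. Its vertices contribute six to~\eqref{eq:five}. Another six comes from $6\rho$ if $\rho\ge1$, and from~\eqref{eq:triadfive} if $\rho=0$. Thus $p(G)\ge2$.

Now we prove (a). If $G$ is subcubic, then $w(d)=4d-6$ for all its degrees, so
\[
p(G)=11(m-n+2-2\tau(G))+\eta(G)\ge\eta(G)
\]
by Corollary~\ref{cor:rank}. Otherwise, since $G$ is connected and has a vertex of degree at most three, some vertex $v$ of degree at least four has a neighbor $u$ of degree at most three. Take a $\{v\}$-decomposition. For each part $P\ne\{v\}$, let $c(P)$ be its term in~\eqref{eq:five} plus the number of long links between $v$ and $P$. To obtain $p(G)\ge1$, it suffices to show that
\begin{equation}\label{eq:goal}
6\rho+\sum_{P\ne\{v\}}c(P)\ge8.
\end{equation}
Let $r(P)$ be the number of neighbors of $v$ in $P$. We claim the following.
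\begin{enumerate}[(i)]
\item If $H$ is a piece with $r(H)\ge2$, then $c(H)\ge1+q(H)$.
\item If $P$ is a singleton or a rigid piece, then $c(P)\ge\min\{2,r(P)\}$.
\item If $H$ is a piece with $\delta(H)=3$, then $r(H)\le2$ and $c(H)\ge\max\{3,r(H)+2\}$.
\end{enumerate}
Statement (i) is clear if some link from $v$ to $H$ is long. Otherwise two neighbors of $v$ are at distance at least three in $H$. They lie on the boundary cycle of the face of $H$ containing $v$, so this cycle has length at least six. Hence $\eta(H)\ge1$, and $p(H)\ge1$ by induction.

For (ii), a singleton has $c\ge2$. A rigid piece has $p\ge2$ or $q\ge1$, by (P2) and (b). Combining this with (i) gives (ii).

In (iii), we have $r(H)\le2$ because $v$ is not a cut vertex. By~\eqref{eq:triadfive}, we need only consider the case of two short links from $v$ to vertices $x,y$ of $H$. As above, $x$ and $y$ are at distance at least three in $H$, and $\eta(H)\ge1$. Form $H^+$ with the new edges at $x$ and $y$ short and both edges of the new path to $z$ long. Then $H^+$ is a $5$-graph with $\eta(H^+)=\eta(H)\ge1$ and $p(H^+)=p(H)+q(H)-3$. By induction $c(H)\ge4$, which proves (iii).

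It remains to verify~\eqref{eq:goal}, which is immediate if $\rho\ge2$.

Suppose $\rho=1$, so at most one piece is flexible. If two neighbors of $v$ lie outside flexible pieces, then (ii) gives~\eqref{eq:goal}. Otherwise there is a flexible piece $H$ with $r(H)\ge3$, and $c(H)\ge1+q(H)$ by (i). If $u\in V(H)$, then $q(H)\ge1$. If not, then the part containing $u$ contributes at least one by (ii). Either way~\eqref{eq:goal} holds.

Finally, suppose $\rho=0$. Then no piece is flexible, and there are distinct pieces $A$ and $B$ with $\delta(A)=\delta(B)=3$. Let $j=r(A)+r(B)$. By (iii), $j\le4$ and $c(A)+c(B)\ge\max\{6,j+4\}$. By (ii), the remaining parts contribute at least $\min\{2,4-j\}$. The total is at least eight, as required.
\end{proof}

\section{Discharging}

We now supply the configuration used at the end of the proof of Lemma~\ref{lem:four}. In a graph of maximum degree at most four, a vertex is good exactly when it has degree four and at most two of its neighbors have degree four.

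\begin{lemma}\label{lem:discharge}
Let $G$ be a triangle-free planar graph of maximum degree exactly four with no good vertex. Then $G$ has a vertex $v$ of degree four with a low neighbor such that $G-v$ has a good vertex.
\end{lemma}
\begin{proof}
Let $K$ be a component of the subgraph induced by the vertices of degree four, drawn in the plane. Since $G$ has no good vertex, every degree in $K$ is three or four. Give each vertex $x$ of $K$ charge $d_K(x)-4$, and give each face of length $\ell$ charge $\ell-4$. By Euler's formula the total is $-8$. Apply the following rule.
\begin{enumerate}[(R1)]
\item Each face sends $1/3$ to each vertex of degree three in $K$, once for every appearance of that vertex on its boundary.
\end{enumerate}
Every vertex ends with charge zero, and every face of length at least six ends with nonnegative charge. So some face of length four or five ends with negative charge. Its boundary is a cycle, because $K$ is triangle-free and has no vertex of degree one.

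If this face has length four, let $v$ be a vertex on it with $d_K(v)=3$, and let $z$ be the opposite vertex. If it has length five, then at least four of its vertices have degree three in $K$, and we let $v$ and $z$ be two nonconsecutive such vertices. In both cases $v$ has a low neighbor in $G$, the vertices $v$ and $z$ are nonadjacent, and $z$ has at most two neighbors in $K$ that are not adjacent to $v$. Thus $z$ is good in $G-v$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:five}]
Both bounds hold for forests, so assume that $G$ has a cycle. Choose vertex-disjoint critical subgraphs $H_1,\dots,H_t$, with $t\ge1$, such that $\sum_i\tau(H_i)=\tau(G)$. Let $H_i$ have $n_i$ vertices and $m_i$ edges.

If $G$ is triangle-free, then $m_i\le2n_i-4$. The weights in Lemma~\ref{lem:four} satisfy $w(d)\le3d-1$, so
\[
26\tau(H_i)\le6m_i-n_i+14\le11n_i-10.
\]
Summing gives $26\tau(G)\le11n-10$, that is, $a(G)\ge(15n+10)/26$.

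If $G$ has girth at least five, then $3m_i\le5n_i-10$. Regard every edge as short. The weights in Lemma~\ref{lem:five} satisfy $w(d)\le3d-3$, so
\[
22\tau(H_i)\le6m_i-3n_i+12\le7n_i-8.
\]
Summing gives $22\tau(G)\le7n-8$, that is, $a(G)\ge(15n+8)/22$.
\end{proof}

\end{document}
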